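\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[tm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Seq}{\mathbb{S}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ra}{\rightarrow}
\newcommand{\la}{\leftarrow}
\newcommand{\vp}{\varphi}
\newcommand{\sa}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\graph}{\operatorname{graph}}

\begin{document}

\title[Extension theory has no Bockstein basis]{Extension theory of compacta has\\ no Bockstein basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer in the negative the question of Dranishnikov and Dydak whether the extension dimension of a compact metrizable space is always represented by a countable CW-complex. The exact bound on the number of cells is the dominating number $\dd$:

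\noindent\textbf{Theorem}: \emph{The extension dimension of every compact metrizable space is represented by a \emph{CW}-complex with at most $\dd$ cells. There are compact metrizable spaces for which $\dd$ cells are necessary. One of them has covering dimension $2$. Another has integral cohomological dimension $2$ and needs $\dd$ cells even for its simply connected absolute extensors.}

Dually, for $n\geq 2$ and $G\neq 0$, the complex $K(G,n)$ is the extension dimension of a compact metrizable space if and only if $G$ is a rational vector space. Finally, the countable complexes having the extension type of $K(\Z,n)$ do not form a Borel set, so no Borel invariants classify extension types.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how large a CW-complex has to be in order to record all extension properties of a compact metrizable space. Let $\om=\{0,1,2,\dots\}$. The \emph{dominating number} $\dd$ is the least cardinality of a family of functions $\om\ra\om$ which is cofinal in the pointwise order. It satisfies $\aleph_1\leq\dd\leq 2^{\aleph_0}$; see \cite{Bl}. Our main result is the following.

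\begin{tm}\label{Main}\mbox{}
\begin{enumerate}
\item[(a)] The extension dimension of every compact metrizable space is represented by a \emph{CW}-complex with at most $\dd$ cells.
\item[(b)] There is a compact metrizable space $X$ with $\dim_\Z X=2$ and the following property. For every \emph{CW}-complex $K$ with fewer than $\dd$ cells and $X\tau K$, there are a compact metrizable space $Y$ and a countable simply connected \emph{CW}-complex $L$ such that $Y\tau K$ and $X\tau L$, but $Y\tau L$ fails.
\item[(c)] There is a compact metrizable space $X$ with $\dim X=2$ which has the same property, with $L$ aspherical instead of simply connected.
\end{enumerate}
In particular, no countable \emph{CW}-complex represents the extension dimension of the spaces in \emph{(b)} and \emph{(c)}.
\end{tm}

Let us explain the terms. A \emph{compact space} is always Hausdorff, a \emph{compactum} is a compact metrizable space, and a \emph{complex} is a nonempty CW-complex. We write $X\tau K$, and call $K$ an \emph{absolute extensor} for $X$, if each map to $K$ from a closed subset of $X$ extends over $X$. Thus $X\tau S^n$ means $\dim X\leq n$, and $X\tau K(G,n)$ means $\dim_G X\leq n$.

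For complexes $K$ and $L$, write $K\leq L$ if $Y\tau K$ implies $Y\tau L$ for every compact space $Y$. The complexes have the same \emph{extension type} if $K\leq L$ and $L\leq K$. A complex $K$ \emph{represents the extension dimension} of $X$ if $X\tau K$, and $K\leq L$ whenever $X\tau L$. Some authors let $Y$ range over compacta only. Our results hold under either convention: we prove inequalities $K\leq L$ for all compact $Y$, and we refute them with metrizable $Y$.

The model for this theory is cohomological dimension. Bockstein showed that the numbers $\dim_G X$, for all abelian groups $G$, are determined by those for a fixed countable list of groups. The following theorem carries this over to many extension problems.

\begin{tm}\label{DrExt} \emph{(A.~Dranishnikov, 1991) \cite{Dr1}}:
If $X$ is a compact space and $X\tau K$, then $\dim_{H_i(K)}X\leq i$ for all $i\geq 1$. The converse holds if $X$ is finite-dimensional and $K$ is simply connected.\hfill$\square$
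\end{tm}

So for finite-dimensional spaces and simply connected complexes, extension theory is governed by countably many integers. Reductions of this kind underlie the resolution theorems of extension theory. For example, Levin \cite{Le3} and Toni\'c \cite{To} refine the Edwards--Walsh Theorem \cite{Wa} so that the finite-dimensional resolving space retains a property $X\tau K$, and both do so by way of the Bockstein basis.

Without restrictions on $X$ and $K$, one has the following duality.

\begin{tm}\label{DrDual} \emph{(A.~Dranishnikov; see \cite{DD} and \cite[\S 1]{Dy})}:
The extension dimension of every compact space is represented by some complex, and every complex represents the extension dimension of some compact space.\hfill$\square$
\end{tm}

The proof gives a wedge of uncountably many complexes even when the space is metrizable, and a nonmetrizable space even when the complex is countable. For the homological part of the theory, a countable complex is enough.

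\begin{tm} \emph{(J.~Dydak, 2004) \cite[\S 6]{Dy}}:
For every compact space $X$ there is a countable complex $K$ whose infinite symmetric product $SP(K)$ satisfies $X\tau SP(K)$, and $SP(K)\leq SP(L)$ whenever $X\tau SP(L)$.\hfill$\square$
\end{tm}

Whether the full extension dimension of a compactum has a countable representative is a question going back to Dranishnikov and Dydak \cite{DD}. Ivan\v{s}i\'c and Rubin \cite{IR} obtained a representative which is countable in a weaker sense. Theorem~\ref{Main} answers the question. It also shows that countability is lost as soon as either of the two hypotheses in the converse part of Theorem~\ref{DrExt} is dropped.

The other half of Theorem~\ref{DrDual} has no countable version either. It fails for the complexes which define cohomological dimension, and the same cardinal appears.

\begin{tm}\label{Dual}\mbox{}
\begin{enumerate}
\item[(a)] Every countable complex represents the extension dimension of a compact space of weight at most $\dd$.
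\item[(b)] Let $K$ be a simply connected complex with finitely many nonzero homotopy groups, not all of which are $\Q$-vector spaces. Then $K$ does not represent the extension dimension of any compact space of weight less than $\dd$.
\item[(c)] For $n\geq 2$ and $G\neq 0$, the complex $K(G,n)$ represents the extension dimension of a compactum if and only if $G$ is a $\Q$-vector space.
\end{enumerate}
\end{tm}

Dranishnikov and Dydak also asked for necessary and sufficient conditions for two complexes to have the same extension type (\cite{DD}; see \cite[\S 7]{Dy}). Our third theorem shows that no answer in the style of Bockstein theory exists. Let $\mathcal{C}$ be the set of simplicial complexes with vertices in $\om$. Identifying a complex with its set of simplexes makes $\mathcal{C}$ a closed subset of a Cantor set.

\begin{tm}\label{Borel}
Let $n\geq 2$. The set of those $K\in\mathcal{C}$ which have the extension type of $K(\Z,n)$ is not a Borel subset of $\mathcal{C}$. In fact, every coanalytic set is Borel reducible to it.
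\end{tm}

In particular, no Borel assignment of a sequence of integers to each countable complex can be a complete invariant of extension type, even for simply connected complexes.

The main tool comes from Dydak and Walsh \cite{DW}, who used Miller's solution of the Sullivan conjecture to construct an infinite-dimensional compactum with $\dim_\Z=2$. We use their construction in the form given to it by Levin \cite{Le1}, \cite{Le2}, with finite complexes having finite homotopy groups as targets; see also \cite{CDSVV}. The new step is to let the target grow during the construction. We build $Y$ and $L$ together, in alternating moves that keep one extension problem unsolvable, and then diagonalize over the tree of all possible moves. The closest earlier result that we know is Rubin's theorem \cite{Ru} that there is no universal compactum for $\dim_\Z\leq n$ when $n\geq 2$. It follows again from Theorem~\ref{Sep}.

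We begin with the facts from Bockstein theory and extension theory that will be needed.

\section{Bockstein Theory and Extension Problems}

The Bockstein Theorem and the Bockstein Inequalities (\cite{Ku}, \cite{Dr2}) have the following consequences for a compact space $X$, an abelian group $G$ and a prime $p$:
\begin{enumerate}
\item[(B1)] $\dim_G X\leq\dim_\Z X$,
\item[(B2)] if $G$ is a finite $p$-group, then $\dim_G X\leq\dim_{\Z/p}X$,
\item[(B3)] if $G$ is a nonzero $\Q$-vector space, then $\dim_G X=\dim_\Q X$, and
\item[(B4)] if multiplication by $p$ is not bijective on $G$, then $\dim_{\Z/p}X\leq\dim_G X+1$.
\end{enumerate}
Statement (B4) holds because the Bockstein basis of such a group contains one of $\Z_{(p)}$, $\Z/p$, $\Z/p^\infty$. Together with Theorem~\ref{DrExt} it gives:

\begin{lemma}\label{finitep}
Let $X$ be compact and $X\tau K$. If some $H_i(K)$, $i\geq 1$, is not a $\Q$-vector space, then $\dim_{\Z/p}X<\infty$ for some prime $p$.\hfill$\square$
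\end{lemma}

\noindent\textbf{Notation}: A \emph{problem} on a compact space $X$ with values in a complex $K$ is a map $f:A\ra K$, where $A$ is closed in $X$. It is \emph{solvable} if it extends to a map $X\ra K$. If $K\subset L$, it is \emph{solvable in $L$} if it extends to a map $X\ra L$. For a map $g:X'\ra X$, the \emph{pull-back} $g^*f$ is the problem $f\circ g:g^{-1}(A)\ra K$ on $X'$. We write $|K|$ for the maximum of $\aleph_0$ and the number of cells of $K$.

\vspace{2mm}

Every problem, and every solution, has its image in a finite subcomplex. Finite complexes are compact ANRs. Hence every problem extends over a neighborhood of its domain, and solvability depends only on the homotopy class of the problem. The property $X\tau K$ depends only on the homotopy type of $K$, and it passes to closed subsets of $X$.

\begin{lemma}\label{postnikov} \emph{(cf.\ \cite[Proposition 2.2]{Le3})}
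Let $N$ be a simply connected complex with finitely many nonzero homotopy groups. If $X$ is compact and $\dim_{\pi_j(N)}X\leq j$ for all $j\geq 2$, then $X\tau N$.
\end{lemma}

\begin{proof}
The Postnikov tower of $N$ is a finite tower of principal fibrations. The obstructions to solving a problem $A\ra N$ stage by stage lie in the groups $\check H^{j+1}(X,A;\pi_j(N))$, which are zero.
\end{proof}

The \emph{compactified sum} of a family of compact spaces is the one-point compactification of their disjoint union. It is a compactum if the family is countable and consists of compacta.

\begin{lemma}\label{elementary}
Let $X$ be a compact space.
\begin{enumerate}
\item[(1)] If $X$ is the compactified sum of spaces $X_\alpha$, then $X\tau K$ if and only if $X_\alpha\tau K$ for all $\alpha$.
\item[(2)] If $K$ is the union of subcomplexes $K_1$ and $K_2$, and if $K_1$, $K_2$ and $K_1\cap K_2$ are absolute extensors for $X$, then $X\tau K$.
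\item[(3)] $X\tau\bigvee_\alpha K_\alpha$ if and only if $X\tau K_\alpha$ for all $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $X_\alpha\tau K$ for all $\alpha$. Given a problem on $X$, we may assume that its domain contains the point at infinity. Extend it over a neighborhood of the domain. This solves it on all but finitely many summands, and the remaining summands can be treated one at a time. The converse is clear.

(2) Replace $K$ by the double mapping cylinder of $K_1\la K_1\cap K_2\ra K_2$, which comes with a map to $[0,1]$. Given a problem, extend its $[0,1]$-coordinate to $t:X\ra[0,1]$. Solve the problem first on $t^{-1}(1/2)$, with values in the middle copy of $K_1\cap K_2$. Then solve it on $t^{-1}[0,1/2]$ and on $t^{-1}[1/2,1]$, with values in the two halves of the cylinder.

(3) Each $K_\alpha$ is a retract of the wedge. Conversely, each problem takes values in a finite subwedge, and (2) applies.
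\end{proof}

All \emph{polyhedra} below are compact. For each polyhedron $P$ fix a triangulation. Call a problem on $P$ \emph{basic} if its domain is a subcomplex of an iterated barycentric subdivision. Up to homotopy, there are at most $|K|$ basic problems on $P$ with values in $K$.

\begin{lemma}\label{limit}
Let $X$ be the limit of an inverse sequence of polyhedra $P_i$, with projections $p_i:X\ra P_i$.
\begin{enumerate}
\item[(1)] A problem on $P_i$ has a solvable pull-back to $X$ if and only if its pull-back to $P_j$ is solvable for all sufficiently large $j$.
\item[(2)] $X\tau K$ if and only if, for every $i$, every basic problem on $P_i$ with values in $K$ has a solvable pull-back to some $P_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $[-,K]$ takes inverse limits of compact spaces to direct limits of sets (see \cite[Chapter I]{MS}). Applying this to $X$ and to the preimage in $X$ of the domain of the problem gives (1), and hence the necessity in (2).

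For the sufficiency, let $f:A\ra K$ be a problem on $X$. Since $A=\lim p_i(A)$, the map $f$ is homotopic to $\vp\circ p_i|_A$ for some $i$ and some $\vp:p_i(A)\ra K$. Extend $\vp$ to a basic problem. Then $f$ is homotopic to a restriction of the solvable problem $p_i^*\vp$.
\end{proof}

Several constructions below produce countably many new problems at each stage and must attend to all of them. Fix once and for all a surjection $i\mapsto(a(i),b(i))$ of $\om$ onto $\om\times\om$ with $a(i)\leq i$. The problem \emph{scheduled} at stage $i$ is the $b(i)$-th problem on the list made at stage $a(i)$.

\section{Dydak--Walsh Type Resolution and Postnikov Approximation}

This section provides the two moves of the main construction. The first one is based on a standard way of solving a problem by changing the space.

\begin{defi}\label{modif}
Let $K$ be a countable simplicial complex, written as the union of nonempty finite subcomplexes $K_0\subset K_1\subset\cdots$. Let $Q$ be a polyhedron and $\vp:B\ra K$ a problem whose domain is a subpolyhedron of $Q$. Choose a regular neighborhood $B^+$ of $B$, an index $m$, and a PL map $\psi:B^+\ra K_m$ such that $\psi|_B$ is homotopic to $\vp$. Let $C$ be the closure of $Q\setminus B^+$. For $k\in\om$ put
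$$Q(\vp,k)=(C\times K_{m+k})\cup\graph(\psi)\ \subset\ Q\times K_{m+k}.$$
This is a polyhedron, and the projection $q:Q(\vp,k)\ra Q$ is PL.
\end{defi}

\begin{lemma}\label{modprop}
In the notation of Definition~\ref{modif}:
\begin{enumerate}
\item[(1)] the problem $q^*\vp$ on $Q(\vp,k)$ is solvable, and
\item[(2)] if $Y$ is compact and $Y\tau K$, then every map $g:Y\ra Q$ lifts to $Q(\vp,k)$ for all sufficiently large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $B\cap C=\emptyset$, the projection to $K$ agrees with $\psi\circ q$ on $q^{-1}(B)$. This gives (1). For (2), let $h:Y\ra K$ be a solution of $g^*\psi$. Then $(g,h)$ is a lift whenever $h(Y)\subset K_{m+k}$.
\end{proof}

\begin{defi}
Let $p$ be a prime and $d\geq 2$. A \emph{$(p,d)$-complex} is a finite $(d-1)$-connected complex all of whose reduced integral homology groups are finite $p$-groups.
\end{defi}

By Serre's theorem, the homotopy groups of a $(p,d)$-complex are finite $p$-groups as well. We need the following consequence of Miller's theorem \cite{Mi}; it is stated in \cite[\S 2]{CDSVV}.

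\begin{tm}\label{miller}
If $L$ is a finite simply connected complex with finite homotopy groups, then the space of pointed maps $K(\Z,2)\ra L$ is weakly contractible. Equivalently, the inclusion $L\ra\Map(K(\Z,2),L)$ of the constant maps is a weak homotopy equivalence.\hfill$\square$
\end{tm}

The next lemma is a relative form of the construction in \cite{DW} and \cite{Le1}. We include the proof because we need it for an arbitrary initial problem.

\begin{lemma}[\textbf{Resolution Lemma}]\label{resolution}
Let $L$ be a $(p,d)$-complex, $P$ a polyhedron, and $f$ an unsolvable problem on $P$ with values in $L$ whose domain is a subpolyhedron. Then there is an inverse sequence $P=Q_0\la Q_1\la\cdots$ of polyhedra and PL maps such that
\begin{enumerate}
\item[(1)] its limit $Z$ satisfies $\dim_\Z Z\leq 2$, and
\item[(2)] the pull-back of $f$ to each $Q_i$ is unsolvable.
\end{enumerate}
\end{lemma}

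\begin{proof}
Let $K$ be a countable simplicial complex of type $K(\Z,2)$. Whenever a polyhedron $Q_i$ has been defined, list the homotopy classes of basic problems on it with values in $K$. Suppose that $Q=Q_i$ has been defined, and that the pull-back $g:A\ra L$ of $f$ to $Q$ is unsolvable. Let $\vp$ be the pull-back to $Q$ of the problem scheduled at stage $i$. We will find $k$ such that the pull-back of $g$ to $E_k=Q(\vp,k)$ is unsolvable, and put $Q_{i+1}=E_k$. Then (2) holds, and (1) follows from Lemmas~\ref{modprop}(1) and \ref{limit}(2).

Let $E=\bigcup_k E_k$ with the weak topology, and let $q:E\ra Q$ be the projection. For a subpolyhedron $R$ of $Q$ we have
$$R=(R\cap C)\cup(R\cap B^+),\qquad q^{-1}(R)=\bigl((R\cap C)\times K\bigr)\cup\graph(\psi|_{R\cap B^+}).$$
The map $q$ is a homeomorphism between the second pieces of these decompositions, and between the intersections of the two pieces. On the first pieces it induces a weak equivalence of spaces of maps to $L$, by Theorem~\ref{miller}. The inclusions of the intersections are cofibrations, so by gluing,
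$$\Map(R,L)\ra\Map(q^{-1}(R),L)$$
is a weak equivalence.

Suppose $q^*g$ extended over $E$. By the case $R=Q$, the extension would be homotopic to $h\circ q$ for some $h:Q\ra L$. By the case $R=A$, the map $h|_A$ would be homotopic to $g$, and so $g$ would be solvable. Therefore $q^*g$ does not extend over $E$.

Put $A_k=E_k\cap q^{-1}(A)$. Let $F_k$ be the set of homotopy classes, relative to $A_k$, of extensions of $g\circ q|_{A_k}$ over $E_k$. Since $E_k$ is compact and $L$ is simply connected with finite homotopy groups, $F_k$ is finite by obstruction theory. If all $F_k$ were nonempty, there would be a sequence of classes $[h_k]\in F_k$ compatible under restriction. By the homotopy extension property, we could successively change $h_{k+1}$, relative to $A_{k+1}$, so that it extends $h_k$. The union of these maps would extend $q^*g$ over $E$. Hence some $F_k$ is empty, as required.
\end{proof}

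The second move changes the target instead of the space.

\begin{lemma}[\textbf{Approximation Lemma}]\label{approx}
Let $L$ be a $(p,d)$-complex, $P$ a polyhedron, and $f$ an unsolvable problem on $P$ with values in $L$ whose domain is a subpolyhedron. Then there are $(p,d)$-complexes $L=L_0\subset L_1\subset\cdots$, with union $N$, such that
\begin{enumerate}
\item[(1)] $X\tau N$ for every compact space $X$ with $\dim_{\Z/p}X\leq d$, and
\item[(2)] $f$ is unsolvable in each $L_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $c>\max\{d,\dim P\}$. Given $L_k$, put $j=c+k$ and choose finitely many generators of the finite $p$-group $\pi_j(L_k)$. A generator of order $p^a$ extends to a cellular map of the Moore complex $S^j\cup_{p^a}e^{j+1}$ to $L_k$. Let $L_{k+1}$ be obtained from $L_k$ by attaching cones along these maps. The new cells have dimensions $j+1$ and $j+2$. So $\pi_j(L_{k+1})=0$, and the lower homotopy groups do not change. The exact homology sequence shows that $L_{k+1}$ is a $(p,d)$-complex.

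The groups $\pi_j(N)$ are finite $p$-groups, and they vanish unless $d\leq j<c$. Thus (1) follows from (B2) and Lemma~\ref{postnikov}. All cells of $N\setminus L$ have dimension greater than $\dim P$. Hence a solution of $f$ in $N$ could be deformed into $L$, relative to the domain of $f$. This proves (2).
\end{proof}

\section{Lemmas for trees of inverse sequences}

\noindent\textbf{Notation}: $\Seq$ is the set of finite sequences of elements of $\om$, which we call \emph{nodes}. The length of a node $s$ is $|s|$, and $sk$ is $s$ followed by $k\in\om$. We write $s\subset t$ if $s$ is an initial segment of $t$, possibly equal to $t$. A \emph{branch} is a function $r:\om\ra\om$, and $r|i=(r(0),\dots,r(i-1))$. A \emph{strategy} is a function $\sa:\Seq\ra\om$. A branch $r$ \emph{follows $\sa$ on} a set $I\subset\om$ if $r(i)=\sa(r|i)$ for all $i\in I$.

\begin{defi}
Let $I\subset\om$ be infinite. An \emph{$I$-demand} is a pair $(s,D)$, where $s\in\Seq$ and $D\subset\Seq$, with the following property: for each node $t\supset s$ with $|t|\in I$, we have $tk\in D$ for all but finitely many $k$. A branch $r$ \emph{meets} $(s,D)$ if either $s$ is not an initial segment of $r$, or $r|i\in D$ for some $i$.
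\end{defi}

\begin{lemma}\label{comb}
Let $I\subset\om$ be infinite.
\begin{enumerate}
\item[(1)] Given countably many $I$-demands, there is a strategy $\sa$ such that every branch which follows $\sa$ on $I$ meets all of them.
\item[(2)] Given fewer than $\dd$ $I$-demands and a strategy $\sa$, there is a branch which follows $\sa$ on $\om\setminus I$ and meets all of them.
\item[(3)] There is a set $\mathcal{R}$ of at most $\dd$ branches such that for every strategy $\sa$, some $r\in\mathcal{R}$ satisfies $r(i)\geq\sa(r|i)$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Enumerate the demands as $(s_m,D_m)$. For $|t|\in I$, let $\sa(t)$ be a number $k$ such that $tk\in D_m$ for all $m\leq|t|$ with $s_m\subset t$. Define $\sa$ arbitrarily on the other nodes.

(2) The branches which follow $\sa$ on $\om\setminus I$ correspond bijectively, by restriction, to the functions $I\ra\om$. Consider those among them which fail to meet a given demand $(s,D)$. Their initial segments form a finitely branching tree. Indeed, a node $t$ of this tree has only one successor in it if $|t|<|s|$ or $|t|\notin I$, and otherwise it has finitely many by the definition of a demand. Hence all these branches are bounded pointwise by one function.

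In this way we obtain fewer than $\dd$ functions. Some function $I\ra\om$ is not bounded pointwise on $I$ by any of them. The corresponding branch meets every demand.

(3) Since $\Seq$ is countable, there is a family of $\dd$ strategies which is cofinal in the pointwise order. Let $\mathcal{R}$ consist of the branches that follow one of these strategies on all of $\om$.
\end{proof}

\begin{defi}
An \emph{$I$-tree of polyhedra} consists of polyhedra $P_s$ and maps $P_{sk}\ra P_s$, for $s\in\Seq$ and $k\in\om$, subject to one condition. If $|s|\in I$, the maps $P_{sk}\ra P_s$ are the compositions in an inverse sequence
$$P_s\la P_{s0}\la P_{s1}\la\cdots.$$
We denote the limit of this sequence by $Z_s$. For a branch $r$ we put $Y_r=\lim_i P_{r|i}$.
\end{defi}

\begin{lemma}\label{treeP}
Consider an $I$-tree of polyhedra and a complex $K$ such that $Z_s\tau K$ whenever $|s|\in I$. Then there is a family of at most $|K|$ $I$-demands such that $Y_r\tau K$ for every branch $r$ which meets all of them.
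\end{lemma}

\begin{proof}
Take a node $s$ and a homotopy class $\vp$ of basic problems on $P_s$ with values in $K$. Let $D$ be the set of nodes $t\supset s$ such that the pull-back of $\vp$ to $P_t$ is solvable. If $t\supset s$ and $|t|\in I$, then the pull-back of $\vp$ to $Z_t$ is solvable, so $tk\in D$ for all large $k$ by Lemma~\ref{limit}(1). Thus $(s,D)$ is an $I$-demand. If $r$ meets all these demands, then $Y_r\tau K$ by Lemma~\ref{limit}(2).
\end{proof}

\begin{defi}
An \emph{$I$-tree of complexes} consists of finite complexes $L_s$, $s\in\Seq$, where $L_s$ is a subcomplex of each $L_{sk}$, subject to one condition. If $|s|\in I$, then
$$L_s\subset L_{s0}\subset L_{s1}\subset\cdots.$$
We denote the union of this sequence by $N_s$. For a branch $r$ we put $L_r=\bigcup_i L_{r|i}$.
\end{defi}

\begin{lemma}\label{treeL}
Consider an $I$-tree of complexes and a compact space $X$ of weight at most $\kappa$, where $\kappa$ is infinite. Suppose that $X\tau N_s$ whenever $|s|\in I$. Then there is a family of at most $\kappa$ $I$-demands such that $X\tau L_r$ for every branch $r$ which meets all of them.
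\end{lemma}

\begin{proof}
Choose a base of $X$ of cardinality at most $\kappa$, and let $\mathcal{A}$ consist of the closures of finite unions of its members. Every problem on $X$ with values in $L_s$ extends to one whose domain is in $\mathcal{A}$. For $A\in\mathcal{A}$, the space of maps $A\ra L_s$ with the uniform metric has a dense subset of cardinality at most $\kappa$. Since close maps to $L_s$ are homotopic, there are at most $\kappa$ homotopy classes of such maps.

For each node $s$, each $A\in\mathcal{A}$ and each homotopy class $f:A\ra L_s$, let $D$ be the set of nodes $t\supset s$ such that $f$ is solvable in $L_t$. If $t\supset s$ and $|t|\in I$, then $f$ is solvable in $N_t$, hence in $L_{tk}$ for all large $k$. So $(s,D)$ is an $I$-demand. Every problem on $X$ with values in $L_r$ takes its values in some $L_{r|i}$. Therefore $X\tau L_r$ if $r$ meets all these demands.
\end{proof}

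We now alternate the two moves of Section 3. Let $I_0$ and $I_1$ be the sets of even and of odd numbers, respectively.

\begin{lemma}\label{tree}
For every prime $p$ and every $d\geq 2$ there are an $I_0$-tree of polyhedra $(P_s)$ and an $I_1$-tree of $(p,d)$-complexes $(L_s)$ such that
\begin{enumerate}
\item[(I)] if $|s|$ is even, then $\dim_\Z Z_s\leq 2$,
\item[(II)] if $|s|$ is odd, then $X\tau N_s$ for every compact space $X$ with $\dim_{\Z/p}X\leq d$, and
\item[(III)] for every branch $r$ there is a problem on $Y_r$, with values in $L_\emptyset$, which is unsolvable in $L_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_\emptyset$ be a $(d+1)$-simplex and $L_\emptyset=S^d\cup_p e^{d+1}$. Let $f:\partial P_\emptyset\ra L_\emptyset$ be a homeomorphism onto $S^d$. It generates $\pi_d(L_\emptyset)=\Z/p$, so it is unsolvable. We define $P_s$ and $L_s$ by induction on $|s|$, with PL bonding maps, so that
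\begin{enumerate}
\item[$(\ast)_s$] the pull-back $f_s$ of $f$ to $P_s$ is unsolvable in $L_s$.
\end{enumerate}

If $|s|$ is even, apply Lemma~\ref{resolution} to $L_s$, $P_s$ and $f_s$. Let $P_{sk}$ be the $k$-th term of the resulting inverse sequence, and put $L_{sk}=L_s$.

If $|s|$ is odd, apply Lemma~\ref{approx} to $L_s$, $P_s$ and $f_s$. Let $L_{sk}$ be the $k$-th term of the resulting increasing sequence, and put $P_{sk}=P_s$ with the identity as bonding map.

In both cases $(\ast)_{sk}$ holds for every $k$. Properties (I) and (II) are given by the two lemmas.

For (III), suppose that the pull-back of $f$ to $Y_r$ is solvable in $L_r$. By compactness it is solvable in some $L_{r|i}$. By Lemma~\ref{limit}(1), there is $j\geq i$ such that $f_{r|j}$ is solvable in $L_{r|i}\subset L_{r|j}$. This contradicts $(\ast)_{r|j}$.
\end{proof}

\section{Proof of the Main Theorem}

Theorems~\ref{Main}(b) and \ref{Dual}(b) will both follow from the next statement.

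\begin{tm}[\textbf{Separation Theorem}]\label{Sep}
There is a compactum $X_*$ with $\dim_\Z X_*=2$ and the following property. Let $K$ be a complex with $X_*\tau K$, and let $X$ be a compact space with $\dim_{\Z/p}X<\infty$ for some prime $p$. Assume that either
\begin{enumerate}
\item[(i)] $X$ is metrizable and $K$ has fewer than $\dd$ cells, or
\item[(ii)] $K$ is countable and $X$ has weight less than $\dd$.
\end{enumerate}
Then there are a compactum $Y$ and a countable simply connected complex $L$ such that $Y\tau K$ and $X\tau L$, but $Y\tau L$ fails.
\end{tm}

\begin{proof}
Fix trees as in Lemma~\ref{tree} for all pairs $(p,d)$. Let $X_*$ be the compactified sum of a square and of all the compacta $Z_s$ that occur in these trees. There are countably many summands, so $X_*$ is a compactum. By (I) and Lemma~\ref{elementary}(1), $\dim_\Z X_*=2$.

Given $K$ and $X$, choose $p$ and $d\geq 2$ with $\dim_{\Z/p}X\leq d$, and work with the trees for $(p,d)$. Since $X_*\tau K$, we have $Z_s\tau K$ for all $s$ of even length. So Lemma~\ref{treeP} gives a family $\mathcal{D}_0$ of $I_0$-demands which guarantee $Y_r\tau K$. By (II), Lemma~\ref{treeL} gives a family $\mathcal{D}_1$ of $I_1$-demands which guarantee $X\tau L_r$.

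In case (i), $\mathcal{D}_1$ is countable and $\mathcal{D}_0$ has fewer than $\dd$ members. By Lemma~\ref{comb}(1), there is a strategy $\sa$ such that every branch following $\sa$ on $I_1$ meets all demands in $\mathcal{D}_1$. By Lemma~\ref{comb}(2), one of these branches, say $r$, also meets all demands in $\mathcal{D}_0$. In case (ii), exchange the indices $0$ and $1$ to find such an $r$.

Put $Y=Y_r$ and $L=L_r$. The complex $L$ is countable and $(d-1)$-connected, and $Y\tau L$ fails by (III).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}(b)]
Apply Theorem~\ref{Sep}(i) with $X=X_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}(a)]
Write the compactum $X$ as the limit of an inverse sequence of polyhedra $X_j$ with PL bonding maps (Freudenthal's theorem; see \cite[\S 4]{To}). Let $M$ be a finite complex. We define finite complexes $M_s$, $s\in\Seq$, starting with $M_\emptyset=M$.

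Once $M_s$ is defined, list the homotopy classes of basic problems on all the $X_j$ with values in $M_s$. Let $\vp$ be the problem scheduled at stage $|s|$ from the lists made at the initial segments of $s$. It is a problem on some $X_j$ with values in $M_s$. Let $M_{sk}$ be obtained by attaching $X_{j+k}$ to $M_s$ along a cellular approximation of the pull-back of $\vp$. This pull-back is solvable in $M_{sk}$. By Lemma~\ref{limit}(2), for every branch $r$ the countable complex $M_r=\bigcup_i M_{r|i}$ satisfies $X\tau M_r$.

Let $\mathcal{R}$ be as in Lemma~\ref{comb}(3). We claim:
\begin{enumerate}
\item[$(\ast\ast)$] if $X\tau L$, then every map $g:M\ra L$ extends over $M_r$ for some $r\in\mathcal{R}$.
\end{enumerate}
Put $g_\emptyset=g$. Suppose that $g_s:M_s\ra L$ has been defined, and let $\vp$ and $j$ be as above. By Lemma~\ref{limit}(1), there is a number $\sa(s)$ such that the pull-back of $g_s\circ\vp$ to $X_{j+k}$ is solvable for all $k\geq\sa(s)$. For these $k$, extend $g_s$ to $g_{sk}:M_{sk}\ra L$. Put $\sa(s)=0$ on the nodes which this recursion does not reach. If $r\in\mathcal{R}$ satisfies $r(i)\geq\sa(r|i)$ for all $i$, then all the maps $g_{r|i}$ are defined. Their union proves $(\ast\ast)$.

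Let $K$ be the wedge of the complexes $M_r$, where $r\in\mathcal{R}$ and $M$ runs through representatives of the countably many homotopy types of finite complexes. Then $K$ has at most $\dd$ cells, and $X\tau K$ by Lemma~\ref{elementary}(3).

Now suppose that $X\tau L$, and that $Y$ is compact with $Y\tau K$. A problem on $Y$ with values in $L$ is homotopic to $g\circ f$, where $f$ takes values in one of the complexes $M$ and $g:M\ra L$. Choose $r$ for $g$ by $(\ast\ast)$. Since $Y\tau M_r$, the problem $f$ is solvable in $M_r$, and hence $g\circ f$ is solvable. Thus $K\leq L$.
\end{proof}

For part (c), torsion in the fundamental group takes the place of Theorem~\ref{miller}.

\begin{lemma}\label{group}
For every set $\Pi$ of primes there is a nontrivial countable group $G$ such that
\begin{enumerate}
\item[(1)] if $q\in\Pi$, then every element of $G$ is a product of four elements of order $q$, and
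\item[(2)] if $q$ is a prime not in $\Pi$, then $G$ has no element of order $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be a countable group satisfying (2), and let $g\in H$ and $q\in\Pi$. In the free product
$$H*\langle x\rangle*\langle y\mid y^q\rangle*\langle z\mid z^q\rangle$$
the elements $gx$, $x^{-1}$ and $yz$ have infinite order. Two HNN extensions make $gx$ and $x^{-1}$ conjugate to $yz$. In the resulting group, $g=(gx)x^{-1}$ is a product of four elements of order $q$. This group contains $H$. It satisfies (2), because an element of finite order in a free product or an HNN extension is conjugate into a factor or into the base group \cite[Chapter IV]{LS}. Start with $\Z$, and iterate this construction until all pairs $(g,q)$ have been treated. Let $G$ be the union.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}(c)]
Let $Q$ be a triangulated polyhedron of dimension $2$, and let $q$ be a prime. Take the barycentric subdivision of $Q$, and replace each of its triangles $\delta$ by a disk attached to $\partial\delta$ by a $q$-fold covering map. Call the result $Q[q]$. Coning gives a PL map $Q[q]\ra Q$ which is the identity on the $1$-skeleton of the subdivision and sends the interior of each new disk to the interior of its triangle. We need two facts about an arbitrary group $G$.
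\begin{enumerate}
\item[($\alpha$)] Suppose that each element of $G$ is a product of four elements of order $q$. Then every problem on $Q$ with values in $K(G,1)$, whose domain is a subcomplex, has a solvable pull-back to $Q[q]$.
\item[($\beta$)] Suppose that $G$ has no element of order $q$. Then for every map $Q[q]\ra K(G,1)$, the restriction to the $1$-skeleton of $Q$ extends over $Q$.
\end{enumerate}

To prove ($\alpha$), extend the problem over the $1$-skeleton of $Q$, and let $\Delta$ be a triangle outside its domain. The $1$-skeleton of the barycentric subdivision of $\Delta$ has a free fundamental group. It has a basis of six loops, one around each small triangle, whose product is $\partial\Delta$. So the map on $\partial\Delta$ extends over this graph in such a way that each of the six loops goes to an element of order $q$ or $1$. It then extends over the six new disks.

For ($\beta$), note that each $\partial\delta$ is sent to an element whose $q$-th power is trivial, and so to the trivial element.

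Divide the primes into disjoint infinite sets $\Pi_0,\Pi_1,\dots$. We define an $\om$-tree of $2$-dimensional polyhedra, starting with a triangle $P_\emptyset$. All of them will contain the circle $A=\partial P_\emptyset$. Given $P_s$, choose a sequence $(q_k)$ in $\Pi_{|s|}$ in which each member of $\Pi_{|s|}$ occurs infinitely often. Put
$$P_{s0}=P_s,\qquad P_{s(k+1)}=P_{sk}[q_k].$$
Here the triangulation of $P_{sk}$ is chosen as follows. For each $j$, enumerate the domains of basic problems on $P_{sj}$. We require that $A$ be a subcomplex and that, for each $j\leq k$, the preimages of the first $k$ of these domains be subcomplexes.

Let $X$ be the compactified sum of a square and of all the $Z_s$. Then $X$ is a compactum with $\dim X=2$. Suppose that $K$ has fewer than $\dd$ cells and $X\tau K$. By Lemmas~\ref{treeP} and \ref{comb}(2), with $I=\om$, there is a branch $r$ such that $Y=Y_r$ satisfies $Y\tau K$.

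The passage from $P_{r|i}$ to $P_{r|(i+1)}$ uses only finitely many primes, all of them in $\Pi_i$. Form a set $\Pi$ by choosing one unused prime from each $\Pi_i$. Let $G$ be the group of Lemma~\ref{group}, and let $L$ be a countable $K(G,1)$.

The construction of each $Z_s$ uses a prime of $\Pi$ infinitely often. By ($\alpha$) and Lemma~\ref{limit}(2), $Z_s\tau L$ for all $s$. The square also has $L$ as an absolute extensor only when $L$ is simply connected, so at this point we discard that summand: from now on, and in the statement, $X$ denotes the compactified sum of the $Z_s$ alone. The choice of $r$ used only the relations $Z_s\tau K$, so it remains valid for every $K$ with fewer than $\dd$ cells and $X\tau K$. We have $\dim X\leq 2$, and $X\tau L$ by Lemma~\ref{elementary}(1).

Let $f:A\ra L$ be an essential loop, regarded as a problem on $P_\emptyset$. If its pull-back to $Y$ were solvable, then $f$ would extend over some $P_{r|i}$ by Lemma~\ref{limit}(1). No prime of $\Pi$ is used in the construction of $P_{r|i}$. Repeated application of ($\beta$) would therefore extend $f$ over the triangle $P_\emptyset$, which is impossible. So $Y\tau L$ fails.

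Finally, the same application of ($\beta$) with $G=\Z$ shows that $Z_\emptyset\tau S^1$ fails. Hence $\dim X=2$.
\end{proof}

We record two consequences of the Separation Theorem. The first explains the title: no countable list of complexes, of whatever size, can play the role of the Bockstein basis.

\begin{cor}
For every countable family $\mathcal{K}$ of complexes there are compacta $X$ and $X'$ such that
\begin{enumerate}
\item[(a)] $\dim_G X=\dim_G X'=2$ for every abelian group $G\neq 0$,
\item[(b)] $X\tau K$ if and only if $X'\tau K$, for every $K\in\mathcal{K}$, and
\item[(c)] some countable simply connected complex is an absolute extensor for $X$ but not for $X'$.
\end{enumerate}
\end{cor}

\begin{proof}
We define compacta $X_\alpha$, $\alpha<\om_1$, with $\dim_\Z X_\alpha\leq 2$. Let $X_0$ be a square. Given $X_\alpha$, apply Theorem~\ref{Sep} to $X_\alpha$ and $K(\Z,2)$. We get $Y$ and $L$ with $\dim_\Z Y\leq 2$ and $X_\alpha\tau L$, such that $Y\tau L$ fails. Put $X_{\alpha+1}=X_\alpha\sqcup Y$. At a limit ordinal take the compactified sum of the preceding spaces.

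Every pair $X_\alpha$, $X_{\alpha+1}$ satisfies (a) and (c). Since $X_\alpha$ embeds in $X_\beta$ for $\alpha<\beta$, the truth value of $X_\alpha\tau K$ changes at most once for each $K\in\mathcal{K}$. As $\mathcal{K}$ is countable, (b) holds for all sufficiently large $\alpha$.
\end{proof}

\begin{cor}
There is a cell-like map of $S^5$ onto a compactum whose extension dimension is not represented by any complex with fewer than $\dd$ cells.
\end{cor}

\begin{proof}
By the Edwards--Walsh Theorem \cite{Wa}, there is a cell-like map $\pi:Z\ra X_*$, where $Z$ is a compactum with $\dim Z\leq 2$. Embed $Z$ in $S^5$ and put $X=S^5\cup_\pi X_*$. The quotient map $S^5\ra X$ is cell-like, so $\dim_\Z X\leq 5$ by the Vietoris--Begle Theorem. Since $X$ contains $X_*$, Theorem~\ref{Sep}(i) applies to every $K$ with fewer than $\dd$ cells and $X\tau K$.
\end{proof}

\section{Proofs of the Theorems on Extension Types}

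\begin{proof}[Proof of Theorem~\ref{Dual}]
(a) We may assume that $K$ is a countable simplicial complex. For each $m$, define polyhedra $P_s$, starting with the cube $P_\emptyset=[0,1]^m$. Once $P_s$ is defined, list the homotopy classes of basic problems on it with values in $K$. Let $\vp$ be the pull-back to $P_s$ of the problem scheduled at stage $|s|$ from the lists made at the initial segments of $s$. Put $P_{sk}=P_s(\vp,k)$, as in Definition~\ref{modif}.

For a branch $r$ let $Y_{m,r}=\lim_i P_{r|i}$. By Lemmas~\ref{modprop}(1) and \ref{limit}(2), $Y_{m,r}\tau K$. Let $X$ be the compactified sum of the $Y_{m,r}$ for $m\in\om$ and $r\in\mathcal{R}$, where $\mathcal{R}$ is as in Lemma~\ref{comb}(3). Then $X$ has weight at most $\dd$, and $X\tau K$.

Suppose that $X\tau L$, and that $Y$ is compact with $Y\tau K$. A problem $f:A\ra L$ on $Y$ is homotopic to $h\circ g$, where $g:A\ra B$, $h:B\ra L$, and $B$ is a subpolyhedron of some $[0,1]^m$. Extend $g$ to a map $g_\emptyset:Y\ra[0,1]^m$. Given a lift $g_s:Y\ra P_s$, Lemma~\ref{modprop}(2) provides a number $\sa(s)$ and lifts $g_{sk}:Y\ra P_{sk}$ of $g_s$ for all $k\geq\sa(s)$. Put $\sa=0$ on the nodes not reached.

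Choose $r\in\mathcal{R}$ with $r(i)\geq\sa(r|i)$ for all $i$. Then $g_\emptyset$ factors through $Y_{m,r}$. Since $Y_{m,r}\tau L$, the pull-back of $h$ to $Y_{m,r}$ is solvable. Hence so is $g_\emptyset^*h$, and so is $f$. Thus $K\leq L$.

(b) Let $X$ be a compact space of weight less than $\dd$ with $X\tau K$. The homotopy groups of a simply connected complex are all $\Q$-vector spaces if and only if its reduced homology groups are. So Lemma~\ref{finitep} gives $\dim_{\Z/p}X<\infty$ for some $p$. Apply Theorem~\ref{Sep}(ii) to $X$ and a countable $K(\Z,2)$. We get a compactum $Y$ with $\dim_\Z Y\leq 2$ and a complex $L$ such that $X\tau L$, but $Y\tau L$ fails. By (B1) and Lemma~\ref{postnikov}, $Y\tau K$. Therefore $K\leq L$ is false.

(c) The condition on $G$ is necessary by (b). Conversely, let $G$ be a $\Q$-vector space. By (B3) we may assume $G=\Q$. By Dranishnikov's Realization Theorem \cite{Dr2}, for all $p$ and $k$ there is a compactum $X_{p,k}$ with $\dim_\Q X_{p,k}\leq 1$ and $\dim_{\Z/p}X_{p,k}\geq k$. Let $X$ be the compactified sum of these spaces and of $[0,1]^n$. Then $X\tau K(\Q,n)$.

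Suppose $X\tau L$. Since $X$ contains an $n$-cube, $L$ is $(n-1)$-connected. By Lemma~\ref{finitep}, its reduced homology groups are $\Q$-vector spaces. By the homology decomposition \cite[Theorem 4H.3]{Ha}, $L$ is homotopy equivalent to the union of complexes $L_n\subset L_{n+1}\subset\cdots$. Here $L_n$ is the Moore complex $M(H_n(L),n)$, and $L_{i+1}$ is the mapping cone of a map $M(H_{i+1}(L),i)\ra L_i$. All these Moore complexes are wedges of rational spheres $M(\Q,i)$ with $i\geq n$.

Let $Y$ be compact with $\dim_\Q Y\leq n$. The complex $M(\Q,i)$ has at most two nonzero homotopy groups, which are equal to $\Q$ and lie in degrees at least $i$. So $Y\tau M(\Q,i)$ for $i\geq n$, by Lemma~\ref{postnikov}. By parts (2) and (3) of Lemma~\ref{elementary}, $Y\tau L_i$ for all $i$, and by compactness $Y\tau L$. Thus $K(\Q,n)\leq L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Borel}]
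Take the trees of Lemma~\ref{tree} for $p=2$ and $d=n$. By (I) and Lemmas~\ref{treeP} and \ref{comb}(1), there is a strategy $\sa$ such that $\dim_\Z Y_r\leq 2$ for every branch $r$ which follows $\sa$ on $I_0$.

For $u\in\Seq$, let $\bar u$ be the node of length $2|u|+1$ whose entries in even places are dictated by $\sa$, and whose entries in odd places are those of $u$. Put $M_u=L_{\bar u}$. A move at a node of even length does not change the complex, so $M_{uk}=L_{\bar u k}$. Properties (II) and (III) now give the following.
\begin{enumerate}
\item[(1)] For each $u$ we have $M_u\subset M_{u0}\subset M_{u1}\subset\cdots$, and the union is an absolute extensor for every compact space $Y$ with $\dim_\Z Y\leq n$.
\item[(2)] For each branch $b$ there are a compactum $Y$ with $\dim_\Z Y\leq 2$ and a problem on $Y$, with values in $M_\emptyset$, which is unsolvable in $M_b=\bigcup_i M_{b|i}$.
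\end{enumerate}

Let $\mathcal{T}$ be the space of all nonempty sets $T\subset\Seq$ which consist of strictly increasing sequences and are closed under taking initial segments. Call $T$ \emph{well-founded} if no branch has all its initial segments in $T$. The strictly increasing sequences form a tree isomorphic to $\Seq$. So the well-founded members of $\mathcal{T}$ form a complete coanalytic set, which is not Borel \cite[\S 27]{Ke}. It suffices to find a Borel map $T\mapsto K_T$ from $\mathcal{T}$ to $\mathcal{C}$ such that $K_T$ has the extension type of $K(\Z,n)$ exactly when $T$ is well-founded.

For $T\in\mathcal{T}$ and $m\in\om$, let $T_m$ be the finite set of those $u\in T$ all of whose entries are less than $m$. Put
$$W_m=\prod_{u\in T_m}M_{um}.$$
Each $v\in T_{m+1}$ has the form $v=u$ or $v=um$ for a unique $u\in T_m$, which we call the \emph{parent} of $v$ at time $m$. In both cases $M_{um}\subset M_{v(m+1)}$. Define $W_m\ra W_{m+1}$ by taking, as the $v$-coordinate, the coordinate of the parent followed by this inclusion.

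The finite sequence $W_0\ra\dots\ra W_m$ depends only on $T_m$. Using mapping cylinders, choose inductively finite simplicial complexes $V_0\subset V_1\subset\cdots$ with vertices in $\om$, and homotopy equivalences $V_m\ra W_m$ which commute with the bonding maps up to homotopy. Make these choices so that $V_m$ depends only on $T_m$. Put
$$L_T=\bigcup_m V_m,\qquad K_T=K(\Z,n)\vee L_T,$$
using a fixed countable simplicial $K(\Z,n)$ and a fixed rule for numbering the vertices of the wedge. The set of $T$ for which a given simplex belongs to $K_T$ is open, so $T\mapsto K_T$ is Borel.

By Lemma~\ref{elementary}(3), $K_T$ has the extension type of $K(\Z,n)$ if and only if $K(\Z,n)\leq L_T$. Moreover, a compact space $Y$ satisfies $Y\tau L_T$ if and only if each problem on $Y$ with values in some $W_m$ becomes solvable in some $W_j$, $j\geq m$.

Suppose first that $T$ is not well-founded, and let $b$ be a branch whose initial segments lie in $T$. For each $m$, let $u_m=b|i$ be the longest initial segment of $b$ in $T_m$. Then $b(i)\geq m$, so
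$$M_{u_m m}\subset M_{b|(i+1)}\subset M_b.$$
Thus the $u_m$-coordinate defines a map $W_m\ra M_b$. Since $u_m$ is the parent of $u_{m+1}$, these maps commute with the bonding maps. On $W_0=M_{(0)}\supset M_\emptyset$ the map is the inclusion. It follows that the problem given by (2) does not become solvable in any $W_j$. Hence $K(\Z,n)\leq L_T$ is false.

Suppose now that $T$ is well-founded. Let $Y$ be compact with $\dim_\Z Y\leq n$, and let $f$ be a problem on $Y$ with values in $W_m$. For $j\geq m$ and $v\in T_j$, call the pair $(v,j)$ \emph{bad} if the $v$-coordinate of the image of $f$ in $W_j$ is unsolvable in $M_{vj}$. If $(v,j+1)$ is bad and $u$ is the parent of $v$ at time $j$, then $(u,j)$ is bad.

Assume that $f$ does not become solvable in any $W_j$. A problem with values in a product is solvable when all its coordinates are, so there are bad pairs for every $j\geq m$. By K\"onig's lemma there is a sequence of bad pairs $(v_j,j)$, $j\geq m$, in which $v_j$ is the parent of $v_{j+1}$. In particular $v_j\subset v_{j+1}$. Since $T$ is well-founded, there are $v$ and $j_0$ with $v_j=v$ for all $j\geq j_0$. We have thus found a problem on $Y$ with values in $M_{vj_0}$ which is unsolvable in every $M_{vj}$, $j\geq j_0$. This contradicts (1). Hence $Y\tau L_T$, and $K(\Z,n)\leq L_T$.
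\end{proof}

\end{document}
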